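\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{question}{Question}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RS}{\mathrm{RS}}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{Explicit Hypergraph Expanders of Every Uniformity\\ with Cubic and Subcubic Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A regular $t$-uniform hypergraph has second eigenvalue at most $\eps$ (Friedman and Wigderson) if the average of a product $f_1(v_1)\cdots f_t(v_t)$ over its hyperedges is always within $\eps\prod_i\|f_i\|_t$ of the average over all tuples. For graphs, this is achieved explicitly with the optimal degree $O(\eps^{-2})$. In the known explicit hypergraphs of bounded degree, the exponent of $1/\eps$ grows with $t$. It is $2(t-1)$ for expander walks and $\Theta(\log t)$ for the recursion of Impagliazzo, Nisan and Wigderson.

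We show that the exponent can be made independent of the uniformity. For all $t$ and $\eps$, we give a deterministic polynomial time construction with degree $O(\eps^{-3}t^5\log t)$. For every fixed $t\geq 4$, a second construction has degree $\eps^{-(3-2^{2-t})}$ up to logarithmic factors. For $t=4$, this lowers the exponent from $4$ to $11/4$. Both constructions combine a near-Ramanujan graph with a gadget whose size depends only on $t$ and $\eps$. As an application, a tensor of any fixed order and bounded atomic norm can be completed deterministically, with mean squared error $\gamma$, from $O(n/\gamma^3)$ entries.
\end{abstract}

\section{Introduction}

Friedman and Wigderson \cite{FW95} carried the second eigenvalue from graphs to hypergraphs by treating the adjacency tensor as a multilinear form. We use the partite version of their notion. A \emph{$t$-uniform hypergraph} on a set $V$ of $n$ vertices is a multiset $H$ of tuples in $V^t$. It is \emph{$d$-regular} if every vertex occurs exactly $d$ times in each of the $t$ positions, so that $|H|=dn$. For functions $f_1,\ldots,f_t:V\to\C$, let
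\[
\Delta_H(f_1,\ldots,f_t)=\E_{(v_1,\ldots,v_t)\in H}\ \prod_{i=1}^t f_i(v_i)\;-\;\prod_{i=1}^t \E f_i ,
\]
where all expectations, and all norms $\|f\|_p=(\E|f|^p)^{1/p}$, refer to uniform distributions. The normalized \emph{second eigenvalue} $\lambda(H)$ is the least number such that
\begin{equation}\label{eq.lambda}
|\Delta_H(f_1,\ldots,f_t)|\leq \lambda(H)\prod_{i=1}^t\|f_i\|_t \qquad\text{for all } f_1,\ldots,f_t .
\end{equation}
The $t$-norm is the normalization suited to bounded degree \cite{FW95,LM19}. With Euclidean norms, a spectral gap needs on the order of $n^{t/2}$ hyperedges \cite{LPe26}.

Applying \eqref{eq.lambda} to indicator functions gives a mixing lemma. If $\lambda(H)\leq\eps$ and $P_1,\ldots,P_t\subseteq V$ have densities $p_1,\ldots,p_t$, then
\begin{equation}\label{eq.mixing}
\Big|\Pr_{e\in H}[e\in P_1\times\cdots\times P_t]-p_1\cdots p_t\Big|\leq \eps\,(p_1\cdots p_t)^{1/t}.
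\end{equation}
We say that $H$ has \emph{discrepancy} at most $\eps$ if it meets the weaker requirement that the left side of \eqref{eq.mixing} is always at most $\eps$.

A random collection of $O(tn/\eps^2)$ tuples has discrepancy at most $\eps$. Degree $\Omega(\eps^{-2})$ is necessary for large $n$, already when $t=2$. For $t=2$, Ramanujan graphs attain this bound explicitly. For larger $t$, the search for explicit constructions goes back to \cite{FW95}. Such hypergraphs are used in derandomized graph products \cite{AFWZ95}, in codes \cite{BH04,BD22}, and in deterministic tensor completion \cite{HZ21,HLRZ23}.

There are three standard constructions with degree independent of $n$.
\begin{itemize}
\item \emph{Walks.} The hyperedges are the walks on $t$ vertices in an expander. This hypergraph was analyzed by Alon, Feige, Wigderson and Zuckerman \cite{AFWZ95}, by Bilu and Hoory \cite{BH04}, and by Harris and Zhu \cite{HZ21}. Discrepancy $\eps$ is obtained with degree $O_t(\eps^{-2(t-1)})$.
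\item \emph{Stars.} The hyperedges are all $t$-tuples of neighbors of a common vertex in an expander, as in the work of Fox et al.\ \cite{FGLNP12}. This gives degree $O_t(\eps^{-t})$ (see Lemma~\ref{lem.star}).
\item \emph{Recursion.} Impagliazzo, Nisan and Wigderson \cite{INW94} double the uniformity by joining pairs of hyperedges along an expander. This gives degree $O_t(\eps^{-2\lceil\log_2 t\rceil})$. Using stars inside the recursion changes only the constant in front of $\log t$.
\end{itemize}
We know of no explicit construction of bounded degree with an exponent below $\Theta(\log t)$, even for discrepancy. The Cayley hypergraphs of Conlon, Tidor and Zhao \cite{CTZ20} have degree growing with $n$. So do the hypergraphs given by the pseudorandom generators for combinatorial rectangles in \cite{GMRTV12,GY14}.

\begin{question}\label{q.exponent}
Is there an absolute constant $c$ such that, for every $t$, there are explicit $t$-uniform hypergraphs with second eigenvalue at most $\eps$ and degree $O_t(\eps^{-c})$?
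\end{question}

There is a reason why the standard methods stop at $\log t$. The analyses of walks and of the recursion also apply to ordered products of matrix-valued functions of any dimension. In that setting, Hoza, Pyne and Vadhan \cite{HPV21} showed that a seed length of roughly $\log t\cdot\log(1/\eps)$ is necessary over a wide range of parameters. This suggests that an answer to Question~\ref{q.exponent} has to use the fact that the functions are scalar. One can also ask for a good dependence on $t$.

\begin{question}\label{q.poly}
Can the degree of an explicit construction be polynomial in both $t$ and $1/\eps$?
\end{question}

The answer to both questions is yes, with $c=3$.

\subsection{Our Results}

As usual for expanders of constant degree, $t$ and $\eps$ are fixed and running times are polynomial in $n$.

\subsubsection{An exponent that does not depend on the uniformity}

Our first construction controls a stronger parameter. Let $\mu(H)$ be the least number such that, for all $i\neq j$ and all $f_1,\ldots,f_t$,
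\[
|\Delta_H(f_1,\ldots,f_t)|\leq \mu(H)\,\|f_i\|_2\,\|f_j\|_2\prod_{k\neq i,j}\|f_k\|_\infty .
\]
For $t=3$, this is a symmetric form of the spectral condition of Blanc and Doron \cite{BD22}. We always have $\lambda(H)\leq\mu(H)$ (Fact~\ref{fact.interp}).

\begin{theorem}[Cubic Degree]\label{th.cubic}
For every $t\geq2$ and $\eps\in(0,1)$ there is a degree $d=O(\eps^{-3}t^5\log t)$ such that, for every sufficiently large $n$, we can construct in deterministic polynomial time a $d$-regular $t$-uniform hypergraph $H$ on $n$ vertices with
\[
\lambda(H)\leq\mu(H)\leq\eps .
\]
\end{theorem}

In particular, $\log n+3\log(1/\eps)+O(\log t)$ random bits suffice to fool all combinatorial rectangles in $[n]^t$ with error $\eps$.

The construction sparsifies the star hypergraph. The error of that hypergraph is quadratic in the second eigenvalue of the underlying graph, so a graph of degree $D=O(t^2/\eps)$ is enough. Each star is a complete hypergraph on $D$ vertices, and we replace it by a sparse gadget with $O_t(D/\eps^2)$ hyperedges. The gadget exists by a union bound over scalar functions on $D$ points. Placing a small optimal object on the neighborhoods of an expander is a familiar idea from codes and graphs \cite{Tan81,AEL95,RVW02,HMMP24}.

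\subsubsection{Going below the cubic bound}

The analysis of Theorem~\ref{th.cubic} allows the functions to be chosen separately on each star, although each vertex lies in $D$ stars. This is the source of the third factor of $1/\eps$. Our second construction recovers part of that factor for every $t$.

\begin{theorem}[Subcubic Degree]\label{th.sub}
For every $t\geq4$ there are positive integers $C_t$ and $n_t$ with the following property. For every $\eps\in(0,1/2)$ there is a degree
\[
d\leq C_t\,\eps^{-(3-2^{2-t})}\log^{C_t}(1/\eps)
\]
such that, for every sufficiently large multiple $n$ of $n_t$, we can construct in deterministic polynomial time a $d$-regular $t$-uniform hypergraph $H$ on $n$ vertices with $\lambda(H)\leq\eps$.
\end{theorem}

For $t=4,5,6$ the exponents are $11/4$, $23/8$ and $47/16$. The best combinations of the three constructions above give $4$, $5$ and $5$.

Here is an outline of the proof. A hyperedge consists of the endpoints of $t$ non-backtracking walks with a common start. The steps of these walks are pairwise independent over the first half of their length, $3$-wise independent over the next quarter, and so on, until they are fully independent. The dependencies that remain are scrambled by a fixed table of shifts. Increasing the independence gradually is an idea used for hashing by Celis et al.\ \cite{CRSW13} and for rectangles by Gopalan et al.\ \cite{GMRTV12}.

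We replace the steps by independent ones, from the last to the first. Each replacement averages the functions over the graph and so makes them smaller. This is why the early steps need little independence. The cost of one replacement for $s$ functions is governed by the number of hyperedges in a product of $s-1$ sets. That count is an instance of the same problem with one function fewer, so the proof closes by induction on $s$.

Two limitations should be stated. We do not reach the optimal exponent $2$, which remains open. Also, the gadget and the table are found by exhaustive search. Its cost is independent of $n$, but exponential in a power of $1/\eps$. Our results therefore do not give efficient generators for rectangles when $\eps$ is polynomially small in $n$.

\subsubsection{Deterministic tensor completion}

The \emph{atomic norm} $\|X\|_\pm$ of a tensor $X:V^t\to\R$ is the least value of $\sum_k|w_k|$ over all ways of writing $X=\sum_k w_k\,x_{k,1}\otimes\cdots\otimes x_{k,t}$ with $x_{k,i}\in\{\pm1\}^V$.

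\begin{corollary}\label{cor.completion}
Let $0<\gamma<R^2$ and let $n$ be sufficiently large. There is an explicit set of $O(n\,(R^2/\gamma)^3\,t^5\log t)$ entries with the following property. If $\|X\|_\pm\leq R$, and $\hat X$ has the least atomic norm among the tensors that agree with $X$ on these entries, then the mean of $(\hat X-X)^2$ over $V^t$ is at most $\gamma$.
\end{corollary}

The deduction follows \cite{HSS14,HLRZ23}. Reveal the entries in the hypergraph $H$ of Theorem~\ref{th.cubic} with $\eps=\gamma/(4R^2)$. Rank-one sign tensors are closed under entrywise products, so $(\hat X-X)^2$ has atomic norm at most $4R^2$. It vanishes on $H$, and hence its mean is at most $4R^2\lambda(H)\leq\gamma$. For fixed $t$ and $R$, the walk hypergraphs in \cite{HZ21,HLRZ23} give a bound of order $n/\gamma^{2(t-1)}$.

\section{Preliminaries}

\subsection{Norms and expanders}

Logarithms are in base $2$. A function $f$ is \emph{balanced} if $\E f=0$. We use the definitions of $\Delta_H$, $\lambda(H)$ and $\mu(H)$ also when $H$ is not regular.

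\begin{fact}\label{fact.interp}
Every hypergraph satisfies $\lambda(H)\leq\mu(H)$.
\end{fact}

\begin{proof}
By the multilinear Riesz--Thorin theorem, the norm of $\Delta_H$ on the complex spaces $L_{r_1}\times\cdots\times L_{r_t}$ is a log-convex function of $(1/r_1,\ldots,1/r_t)$. The point $(1/t,\ldots,1/t)$ is the average of the $\binom t2$ points that have two coordinates equal to $1/2$ and the rest equal to $0$.
\end{proof}

We use the following theorem of Alon, which builds on work of Mohanty, O'Donnell and Paredes \cite{MOP20}.

\begin{theorem}[Alon \cite{Alo21}]\label{th.alon}
Fix $D\geq3$ and $\eta>0$. For every sufficiently large $n$ with $nD$ even, one can construct in deterministic polynomial time a $D$-regular graph on $n$ vertices in which every adjacency eigenvalue other than the largest has absolute value at most $2\sqrt{D-1}+\eta$.
\end{theorem}

It is convenient to describe an expander by a family $\Pi=(\pi_x)_{x\in\Sigma}$ of permutations of $V$. Its \emph{averaging operator} is
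\[
(Tf)(v)=\E_{x\in\Sigma}f(\pi_x v).
\]
The operator $T$ preserves means and does not increase $\|\cdot\|_\infty$.

\begin{lemma}\label{lem.base}
The following families can be constructed in deterministic polynomial time.
\begin{enumerate}
\item[(a)] For fixed even $D\geq4$ and every large $n$, a family of $D$ permutations of $[n]$ with $\|Tf\|_2\leq 2D^{-1/2}\|f\|_2$ for all balanced $f$.
\item[(b)] For a fixed prime $q\geq5$, fixed $m\geq1$ and every large multiple $n$ of $q+1$, a family of $q$ permutations of $[n]$ such that, with $\kappa=6m\sqrt q$,
\[
\|T^\ell f\|_2\leq \kappa\,q^{-\ell/2}\|f\|_2\qquad\text{for all balanced $f$ and all }0\leq\ell\leq m .
\]
\end{enumerate}
\end{lemma}

For part (a), apply Theorem~\ref{th.alon} with $\eta=2\sqrt D-2\sqrt{D-1}$, and split the adjacency matrix into $D$ permutation matrices using K\H{o}nig's theorem. Part (b) comes from non-backtracking walks, and we prove it in Appendix~\ref{app.nb}.

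\subsection{Reduction to indicator functions}

For Theorem~\ref{th.sub} it suffices to prove the mixing inequality \eqref{eq.mixing}. The next lemma is a converse of the mixing lemma, of the kind proved for graphs by Bilu and Linial \cite{BL06} and for hypergraphs, with Euclidean norms, by Cohen et al.\ \cite{CMRT16}.

\begin{lemma}\label{lem.sets}
Let $H$ be regular and let $0<\eta\leq1/2$. Suppose that
$|\Delta_H(\one_{P_1},\ldots,\one_{P_t})|\leq\eta\,(p_1\cdots p_t)^{1/t}$
for all sets $P_i$, where $p_i$ is the density of $P_i$. Then $\lambda(H)=O_t(\eta\log^{t-1}(1/\eta))$.
\end{lemma}

\begin{proof}
At the cost of a factor $4^t$, we may assume that $f_i\geq0$ and $\|f_i\|_t\leq1$. Expand in binary as $f_i=\sum_{k\in\Z}2^k\one_{P_{i,k}}$, and let $p_{i,k}$ be the density of $P_{i,k}$. Since $\sum_k2^{kt}\one_{P_{i,k}}\leq f_i^t$, we have
\begin{equation}\label{eq.levels}
\sum_k 2^{kt}p_{i,k}\leq1 .
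\end{equation}
By multilinearity, $\Delta_H(f_1,\ldots,f_t)$ is a sum of terms indexed by $(k_1,\ldots,k_t)\in\Z^t$. Put $U=\lceil\log(1/\eta)\rceil$.

First consider the terms with $\max_i k_i-\min_i k_i\leq U$. Each is at most $\eta\prod_i 2^{k_i}p_{i,k_i}^{1/t}$ in absolute value. If we fix the differences $k_i-k_1$ and sum over $k_1$, then H\"older's inequality and \eqref{eq.levels} bound the sum by $\eta$. These terms contribute at most $(2U+1)^{t-1}\eta$.

In each remaining term there are positions $i,j$ such that $k_i$ is the maximum and $k_j<k_i-U$. By regularity, the value of $\Delta_H$ on the corresponding indicators is a difference of two numbers in $[0,p_{i,k_i}]$. Fix $i$, $j$ and $k_i=k$. Summing over the other indices gives at most
\[
p_{i,k}\cdot 2^k\cdot2^{k-U}\cdot(2^{k+1})^{t-2}=2^{t-2-U}\,2^{kt}p_{i,k}.
\]
By \eqref{eq.levels}, these terms contribute at most $t^2\,2^{t-2}\eta$.
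\end{proof}

\section{Construction with Cubic Degree}\label{sec.cubic}

In this section we prove Theorem~\ref{th.cubic}. Given a family $\Pi=(\pi_x)_{x\in\Sigma}$ of permutations of $V$ and a $t$-uniform hypergraph $\Gamma$ on $\Sigma$, define the multiset
\[
\Gamma\circ\Pi=\{(\pi_{x_1}h,\ldots,\pi_{x_t}h)\ :\ h\in V,\ (x_1,\ldots,x_t)\in\Gamma\}.
\]
Each tuple of $\Gamma$ contributes a perfect matching. So $\Gamma\circ\Pi$ is $|\Gamma|$-regular, whether or not $\Gamma$ is regular. The choice $\Gamma=\Sigma^t$ gives the star hypergraph, which we analyze first.

\begin{lemma}\label{lem.star}
If $\|Tf\|_2\leq\theta\|f\|_2$ for all balanced $f$, then $\mu(\Sigma^t\circ\Pi)\leq\binom t2\theta^2$.
\end{lemma}

\begin{proof}
By symmetry, assume that $\|f_1\|_2,\|f_2\|_2\leq1$ and that $\|f_i\|_\infty\leq1$ for $i\geq3$. Write $Tf_i=m_i+u_i$ with $m_i=\E f_i$. Then $|m_i|\leq1$, the function $u_i$ is balanced, and $\|u_i\|_2\leq\theta$. The quantity to bound is $\E\prod_i Tf_i-\prod_i m_i$.

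For $2\leq i\leq t$, put $F_i=\prod_{k>i}Tf_k$ and $Z_i=F_i-\prod_{k>i}m_k$. We have $|F_i|\leq1$, $Z_t=0$, and
\[
Z_{i-1}=u_iF_i+m_iZ_i\qquad(3\leq i\leq t).
\]
It follows that $\|Z_i\|_2\leq(t-i)\theta$. Since $u_i$ is balanced, $\E[u_iF_i]=\E[u_iZ_i]$, and so $|\E Z_{i-1}|\leq(t-i)\theta^2+|\E Z_i|$. Hence $|\E Z_2|\leq\binom{t-2}2\theta^2$. Finally,
\[
\E\prod_iTf_i-\prod_im_i=\E[u_1u_2F_2]+m_2\E[u_1Z_2]+m_1\E[u_2Z_2]+m_1m_2\E Z_2 .
\]
The right side has absolute value at most $\big(1+2(t-2)+\binom{t-2}2\big)\theta^2=\binom t2\theta^2$.
\end{proof}

Replacing every star by $\Gamma$ adds only the error of $\Gamma$.

\begin{lemma}\label{lem.compose}
Under the same hypothesis, $\mu(\Gamma\circ\Pi)\leq\mu(\Gamma)+\binom t2\theta^2$.
\end{lemma}

\begin{proof}
For $h\in V$, define $f_{i,h}:\Sigma\to\C$ by $f_{i,h}(x)=f_i(\pi_xh)$. The mean of $f_{i,h}$ is $(Tf_i)(h)$, so
\[
\Delta_{\Gamma\circ\Pi}(f_1,\ldots,f_t)=\E_h\,\Delta_\Gamma(f_{1,h},\ldots,f_{t,h})+\Delta_{\Sigma^t\circ\Pi}(f_1,\ldots,f_t).
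\]
We have $\|f_{k,h}\|_\infty\leq\|f_k\|_\infty$ and $\E_h\|f_{i,h}\|_2^2=\|f_i\|_2^2$. By Cauchy--Schwarz, $\E_h\|f_{i,h}\|_2\|f_{j,h}\|_2\leq\|f_i\|_2\|f_j\|_2$. So the first term contributes at most $\mu(\Gamma)$, and Lemma~\ref{lem.star} bounds the second.
\end{proof}

\begin{lemma}\label{lem.gadget}
For every $D$ and every $\eta\in(0,1)$, there is a $t$-uniform hypergraph $\Gamma$ on $[D]$ with $\mu(\Gamma)\leq\eta$ and
\[
|\Gamma|=O\big(Dt\log t\cdot(1+D\eta)/\eta^2\big).
\]
It can be found deterministically in time $\exp(\mathrm{poly}(D,t,1/\eta))$.
\end{lemma}

\begin{proof}
Fix $\frac1{2t}$-nets of the unit balls of $\|\cdot\|_2$ and $\|\cdot\|_\infty$ on $\C^D$, each with respect to its own norm. A maximal $\frac1{4t}$-separated subset of a fine rational grid in the ball is such a net, and by a volume argument it has at most $(9t)^{2D}$ points. Call $(f_1,\ldots,f_t)$ a \emph{test} if two of its entries come from the first net and the others from the second. There are at most $t^2(9t)^{2Dt}$ tests. By rounding the functions to the nets one at a time, we get
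\[
\mu(\Gamma)\leq\max_{\text{tests}}|\Delta_\Gamma|+t\cdot\tfrac1{2t}\,\mu(\Gamma).
\]
So it suffices to have $|\Delta_\Gamma|\leq\eta/2$ on every test.

Let $\Gamma$ consist of $M$ independent uniform tuples. For a fixed test and a uniform tuple $x$, the variable $Y=\prod_if_i(x_i)$ satisfies $\E|Y|^2\leq1$ and $|Y|\leq D$. Bernstein's inequality for the real and imaginary parts gives
\[
\Pr\big[|\Delta_\Gamma(f_1,\ldots,f_t)|>\eta/2\big]\leq4\exp\left(-\frac{M\eta^2}{16+4D\eta}\right).
\]
For some $M$ of the stated order, a union bound shows that all tests pass with positive probability. To find $\Gamma$, run every test on every list of $M$ tuples.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th.cubic}]
Let $D$ be the least even integer with $D\geq4t^2/\eps$. Take $\Pi$ from Lemma~\ref{lem.base}(a), and take $\Gamma$ from Lemma~\ref{lem.gadget} with $\eta=\eps/2$. Then $H=\Gamma\circ\Pi$ is regular of degree $|\Gamma|=O(\eps^{-3}t^5\log t)$. By Fact~\ref{fact.interp} and Lemma~\ref{lem.compose},
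\[
\lambda(H)\leq\mu(H)\leq\frac\eps2+\binom t2\frac4D\leq\eps .\qedhere
\]
\end{proof}

\section{Construction with Subcubic Degree}\label{sec.sub}

We now prove Theorem~\ref{th.sub}. Fix $t\geq4$, and let $q$ be the least prime with $q\geq t$. Let $m$ be a positive multiple of $2^{t-2}$, and put
\[
\delta=q^{-m}.
\]
In this section all functions are real, and $X\lesssim Y$ means that $X\leq Cm^CY$ for some $C$ that depends only on $t$.

\subsection{Algorithm}

\paragraph{Walks.}
Let $(\pi_x)_{x\in\F_q}$ be the permutations of $V=[n]$ from Lemma~\ref{lem.base}(b), with averaging operator $T$. For a vertex $h$ and a word $w=x_1\cdots x_\ell\in\F_q^\ell$, write $h\cdot w=\pi_{x_\ell}\cdots\pi_{x_1}h$.

\paragraph{The schedule.}
Divide the steps $1,\ldots,m$ into consecutive phases numbered $2,\ldots,t$. Phase $j$ has $2^{1-j}m$ steps for $2\leq j\leq t-1$, and phase $t$ has the remaining $2^{2-t}m$ steps. Let $j(\ell)$ be the phase that contains step $\ell$.

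\paragraph{The gadget.}
Let $\RS_j\subseteq\F_q^t$ be the Reed--Solomon code obtained by evaluating the polynomials of degree less than $j$ at $t$ fixed distinct points. It has $q^j$ elements. In a random element of any coset of $\RS_j$, any $j$ coordinates are independent and uniform.

We build sets $\Gamma_\ell\subseteq(\F_q^\ell)^t$ for $0\leq\ell\leq m$. The only element of $\Gamma_0$ is the tuple of empty words. For a tuple of words $\nu=(w_1,\ldots,w_t)$ and $x\in\F_q^t$, let $\nu x=(w_1x_1,\ldots,w_tx_t)$ be the tuple obtained by appending one letter to each word. Every $\nu\in\Gamma_{\ell-1}$ receives a \emph{shift} $z_\nu\in\F_q^t$, chosen in Lemma~\ref{lem.shifts} below, and we set
\[
\Gamma_\ell=\{\nu x:\nu\in\Gamma_{\ell-1},\ x\in z_\nu+\RS_{j(\ell)}\},
\qquad
\Gamma_\ell^+=\{\nu x:\nu\in\Gamma_{\ell-1},\ x\in\F_q^t\}.
\]
The set $\Gamma_\ell^+$ is used only in the analysis.

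\paragraph{The hypergraph.}
Let
\[
H_\ell=\{(h\cdot w_1,\ldots,h\cdot w_t)\ :\ h\in V,\ (w_1,\ldots,w_t)\in\Gamma_\ell\},
\]
and define $H_\ell^+$ from $\Gamma_\ell^+$ in the same way. All of these hypergraphs are unions of perfect matchings, and so they are regular. The output is $H=H_m$.

\subsection{Analysis of a single step}

\paragraph{Counting the hyperedges.}
Put $M_\ell=|\Gamma_\ell|=q^{j(1)+\cdots+j(\ell)}$ and $\rho_\ell=q^\ell/M_\ell$. The schedule was chosen to make the following estimates hold.

\begin{lemma}\label{lem.schedule}
The degree of $H$ is $M_m=\delta^{-(3-2^{2-t})}$. For every step $\ell$ we have $\rho_\ell\leq q^{-\ell}$, and
\begin{equation}\label{eq.schedule}
\rho_\ell\,q^{-s(m-\ell)}\leq\delta^2\qquad\text{whenever } j(\ell)<s\leq t .
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the identity $\sum_{j=2}^{t-1}j\,2^{1-j}+t\,2^{2-t}=3-2^{2-t}$. The second holds because $j(k)\geq2$ for all $k$.

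For \eqref{eq.schedule}, let $j=j(\ell)\leq t-1$. It is enough to treat $s=j+1$, where the claim reads
\[
\sum_{k\leq\ell}(j(k)-1)+(j+1)(m-\ell)\geq2m .
\]
At the last step of phase $j$ we have $m-\ell=2^{1-j}m$. There equality holds, because $\sum_{i=2}^j(i-1)2^{1-i}=2-(j+1)2^{1-j}$. Moving one step back within the phase increases the left side by $2$.
\end{proof}

\paragraph{Choosing the shifts.}
Given a nonempty $S\subseteq[t]$ and sets $P_i\subseteq\F_q^\ell$ for $i\in S$, their \emph{box} is the set of tuples $(w_1,\ldots,w_t)$ with $w_i\in P_i$ for all $i\in S$. Its \emph{side} is $\max_{i\in S}|P_i|$. Let $\Lambda=q^t\sqrt{tmq}$.

\begin{lemma}\label{lem.shifts}
The shifts can be chosen so that the following holds for every $1\leq\ell\leq m$. If a box of side $k$ contains a fraction $\beta$ of $\Gamma_\ell$ and a fraction $\beta^+$ of $\Gamma_\ell^+$, then
\begin{equation}\label{eq.shifts}
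|\beta-\beta^+|\leq\Lambda\sqrt{k\beta^+/M_\ell}.
\end{equation}
Such shifts can be found deterministically in time $\exp(O_t(M_m))$.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_{\ell-1}$ has been fixed, and pick its shifts independently and uniformly. Fix a box. We may assume that $\beta^+>0$, since otherwise $\beta=0$ as well.

For $\nu\in\Gamma_{\ell-1}$, let $Y_\nu$ be the fraction of $x\in z_\nu+\RS_{j(\ell)}$ for which $\nu x$ lies in the box. Let $y_\nu$ be the same fraction over all $x\in\F_q^t$. Then $\beta$ and $\beta^+$ are the averages of the $Y_\nu$ and of the $y_\nu$. The $Y_\nu$ are independent, $\E Y_\nu=y_\nu$, and
\[
0\leq Y_\nu\leq\min(1,q^ty_\nu)\leq\sqrt{q^ty_\nu}.
\]
By Hoeffding's inequality,
\[
\Pr\big[|\beta-\beta^+|>u\big]\leq2\exp\left(-\frac{2u^2M_{\ell-1}}{q^t\beta^+}\right).
\]
As $M_\ell\leq q^tM_{\ell-1}$, inequality \eqref{eq.shifts} fails with probability at most $2e^{-2tmqk}\leq2q^{-tmk}e^{-tqk}$. There are at most $2^tq^{\ell kt}$ nonempty boxes of side $k$. So the probability that some box fails is at most $2^{t+1}\sum_{k\geq1}e^{-tqk}<1$.

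We can therefore proceed step by step, checking every choice of shifts against every box.
\end{proof}

\paragraph{The error of one step.}
For a family $g=(g_i)_{i\in S}$ of functions on $V$, define
\[
\Psi_\ell(g)=\E_{e\in H_\ell}\prod_{i\in S}g_i(e_i),\qquad
\Psi_\ell^+(g)=\E_{e\in H_\ell^+}\prod_{i\in S}g_i(e_i),\qquad
D_\ell(g)=\Psi_\ell(g)-\Psi_\ell^+(g).
\]
Write $Tg=(Tg_i)_{i\in S}$. In $H_\ell^+$ the last steps of the walks are independent, so $\Psi_\ell^+(g)=\Psi_{\ell-1}(Tg)$. Iterating this identity gives
\begin{equation}\label{eq.telescope}
\Psi_\ell(g)=\E_{h\in V}\prod_{i\in S}(T^\ell g_i)(h)+\sum_{k=1}^\ell D_k(T^{\ell-k}g).
\end{equation}
We have three ways to bound $D_\ell$.

\begin{lemma}\label{lem.step}
Let $1\leq\ell\leq m$ and let $S\subseteq[t]$ be nonempty.
\begin{enumerate}
\item[(i)] If $|S|\leq j(\ell)$, then $D_\ell(g)=0$ for every $g$.
\item[(ii)] If every $g_i$ is nonnegative, then $|D_\ell(g)|\leq q^t\,\Psi_\ell^+(g)$.
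\item[(iii)] If every $g_i$ is the indicator of a set of density at most $\alpha$, then $|D_\ell(g)|\lesssim\sqrt{\rho_\ell\,\alpha\,\Psi_\ell^+(g)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the independence property of $\RS_{j(\ell)}$. Part (ii) holds because $\Gamma_\ell\subseteq\Gamma_\ell^+$ and $|\Gamma_\ell^+|\leq q^t|\Gamma_\ell|$.

For (iii), fix $h\in V$ and consider the box of the sets $P_{i,h}=\{w\in\F_q^\ell:g_i(h\cdot w)=1\}$. Let $k_h$, $\beta_h$ and $\beta_h^+$ be its parameters in Lemma~\ref{lem.shifts}. Then $\E_h\beta_h=\Psi_\ell(g)$ and $\E_h\beta_h^+=\Psi_\ell^+(g)$. Each map $h\mapsto h\cdot w$ is a permutation, so $\E_hk_h\leq\sum_i\E_h|P_{i,h}|\leq t\alpha q^\ell$. Averaging \eqref{eq.shifts} over $h$ and using Cauchy--Schwarz gives
\[
|D_\ell(g)|\leq\Lambda\sqrt{t\alpha q^\ell\,\Psi_\ell^+(g)/M_\ell}.\qedhere
\]
\end{proof}

\subsection{Induction on the number of functions}

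The induction runs over bounded functions whose $2$-norm is as small as if they had been averaged over the last $m-\ell$ steps.

\begin{definition}[Small functions]
Let $0\leq\ell\leq m$ and $0<p\leq1$. A function $f:V\to\R$ is \emph{$(\ell,p)$-small} if
\[
\|f\|_\infty\leq1\qquad\text{and}\qquad\|f\|_2^2\leq p\,q^{\ell-m}.
\]
\end{definition}

If $f$ is $(\ell,p)$-small, then so is every function that is dominated pointwise by $|f|$. Moreover, Lemma~\ref{lem.base}(b) shows that
\begin{equation}\label{eq.small}
\frac1{2\kappa}\,T^{\ell-k}(f-\E f)\ \text{ is $(k,p)$-small}\qquad\text{for all }0\leq k\leq\ell .
\end{equation}
Given numbers $(p_i)_{i\in S}$, we write $p_S=(\prod_{i\in S}p_i)^{1/|S|}$ for their geometric mean.

\begin{theorem}\label{th.induction}
Let $2\leq s\leq t$. For every $S\subseteq[t]$ of size $s$, every $1\leq\ell\leq m$, and every family $g=(g_i)_{i\in S}$ in which $g_i$ is $(\ell,p_i)$-small,
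\begin{align}
|D_\ell(g)|&\lesssim\delta\,p_S, \tag{$A_s$}\\
\Big|\Psi_\ell(g)-\prod_{i\in S}\E g_i\Big|&\lesssim\delta\,p_S. \tag{$B_s$}
\end{align}
\end{theorem}

Statement $(A_2)$ holds by Lemma~\ref{lem.step}(i). The theorem then follows from the next two lemmas. They are used fewer than $2t$ times in total, so the hidden factors remain of the form $Cm^C$.

\begin{lemma}\label{lem.AtoB}
Statements $(A_2),\ldots,(A_s)$ imply $(B_s)$.
\end{lemma}

\begin{proof}
Put $u_i=g_i-\E g_i$, and write $u_R=(u_i)_{i\in R}$. By regularity, $\Psi_\ell(u_R)=0$ when $|R|=1$. Hence
\begin{equation}\label{eq.expand}
\Psi_\ell(g)-\prod_{i\in S}\E g_i=\sum_{R\subseteq S,\ |R|\geq2}\Psi_\ell(u_R)\prod_{i\in S\setminus R}\E g_i .
\end{equation}
Fix $R$ and apply \eqref{eq.telescope} to $u_R$. By \eqref{eq.small} and $(A_{|R|})$, each term $D_k(T^{\ell-k}u_R)$ is $\lesssim\delta\,p_R$ in absolute value.

For the first term of \eqref{eq.telescope}, let $a,b\in R$ be the indices of the two smallest $p_i$. Each $T^\ell u_i/(2\kappa)$ is $(0,p_i)$-small. We apply Cauchy--Schwarz to the factors $a$ and $b$, and bound the others by their maximum, to get
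\[
\Big|\E\prod_{i\in R}T^\ell u_i\Big|\lesssim\delta\sqrt{p_ap_b}\leq\delta\,p_R .
\]
So $|\Psi_\ell(u_R)|\lesssim\delta\,p_R$. Since all $p_i\leq1$, we have $p_R\leq\prod_{i\in R}p_i^{1/s}$ and $|\E g_i|\leq\sqrt{p_i}\leq p_i^{1/s}$. Thus every term of \eqref{eq.expand} is $\lesssim\delta\,p_S$ in absolute value.
\end{proof}

\begin{lemma}\label{lem.BtoA}
For $3\leq s\leq t$, statements $(A_{s-1})$ and $(B_{s-1})$ imply $(A_s)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.step}(i), we may assume that $s>j(\ell)$.

We first pass to multiples of indicators. Expand the positive and negative parts of $g_i$ in binary, and stop after $\lceil3\log(1/\delta)\rceil$ digits. This writes $g_i$ as a sum of $O_t(m)$ pieces of the form $\pm\tau\one_Q$ with $0<\tau\leq1$, plus one remainder bounded by $\delta^3$. Every summand $\varphi$ satisfies $|\varphi|\leq|g_i|$. So it is $(\ell,p_i)$-small, and
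\[
\|\varphi\|_s\leq\|\varphi\|_\infty^{1-2/s}\,p_i^{1/s}.
\]
This is at most $p_i^{1/s}$ for every summand. For the remainder it is at most $\delta\,p_i^{1/s}$, because $s\geq3$. Now expand $D_\ell(g)$ by multilinearity into $O_t(m^s)$ terms. Both $H_\ell$ and $H_\ell^+$ are regular, so H\"older's inequality bounds any term that contains a remainder by $2\delta\,p_S$. It remains to treat the case
\[
g_i=\tau_i\one_{Q_i},\qquad 0<\tau_i\leq1 .
\]

Let $\alpha_i$ be the density of $Q_i$. Choose $a\in S$ for which $\alpha_a$ is largest, and put $R=S\setminus\{a\}$. Define
\[
N=\Psi_\ell^+\big((\one_{Q_i})_{i\in R}\big),\qquad
W=\Psi_\ell^+\big((g_i)_{i\in R}\big)=N\prod_{i\in R}\tau_i .
\]
Dropping the condition on position $a$ can only increase a count. So Lemma~\ref{lem.step}(iii) gives
\begin{equation}\label{eq.main}
|D_\ell(g)|\lesssim\sqrt{\rho_\ell\,\alpha_aN}\,\prod_{i\in S}\tau_i
=\sqrt{\rho_\ell}\;\|g_a\|_2\,\Big(N\prod_{i\in R}\tau_i^2\Big)^{1/2}.
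\end{equation}
There are two cases, depending on whether $N$ is much larger than its value for independent vertices.

\emph{Case 1: $N\leq2\prod_{i\in R}\alpha_i$.} Since $\tau_i^2\alpha_i=\|g_i\|_2^2$, inequalities \eqref{eq.main} and \eqref{eq.schedule} give
\[
|D_\ell(g)|\lesssim\sqrt{\rho_\ell}\,\prod_{i\in S}\|g_i\|_2
\leq\Big(\rho_\ell\,q^{-s(m-\ell)}\prod_{i\in S}p_i\Big)^{1/2}\leq\delta\,p_S .
\]

\emph{Case 2: $N>2\prod_{i\in R}\alpha_i$.} Then $W>2\prod_{i\in R}\E g_i$. As $\Psi_\ell^+=\Psi_\ell-D_\ell$, statements $(A_{s-1})$ and $(B_{s-1})$ give
\[
W\leq2\Big(W-\prod_{i\in R}\E g_i\Big)\lesssim\delta\,p_R .
\]
We use this bound twice. First, Lemma~\ref{lem.step}(ii) and $g_a\leq1$ give
\begin{equation}\label{eq.first}
|D_\ell(g)|\lesssim W\lesssim\delta\,p_R .
\end{equation}
Second, we have $\rho_\ell\|g_a\|_2^2\leq q^{-\ell}\cdot p_a\,q^{\ell-m}=\delta\,p_a$ and $N\prod_{i\in R}\tau_i^2\leq W$. So \eqref{eq.main} gives
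\begin{equation}\label{eq.second}
|D_\ell(g)|\lesssim\delta\sqrt{p_a\,p_R}.
\end{equation}
Raise \eqref{eq.first} to the power $1-2/s$, raise \eqref{eq.second} to the power $2/s$, and multiply:
\[
|D_\ell(g)|\lesssim\delta\,p_a^{1/s}\,p_R^{(s-1)/s}=\delta\,p_S .\qedhere
\]
\end{proof}

\subsection{Putting the pieces together}

\begin{proof}[Proof of Theorem~\ref{th.sub}]
Let $P_1,\ldots,P_t\subseteq V$ be nonempty sets with densities $p_1,\ldots,p_t$. The function $\one_{P_i}$ is $(m,p_i)$-small. So statement $(B_t)$ with $\ell=m$ gives
\[
|\Delta_H(\one_{P_1},\ldots,\one_{P_t})|\lesssim\delta\,(p_1\cdots p_t)^{1/t}.
\]
This also holds trivially if some $P_i$ is empty. By Lemma~\ref{lem.sets}, there is a constant $C=C(t)$ such that $\lambda(H)\leq Cm^Cq^{-m}$ whenever $m\geq C$.

Given $\eps$, take the least multiple $m\geq C$ of $2^{t-2}$ for which this bound is at most $\eps$. Then $m=O_t(\log(1/\eps))$ and $q^m=O_t(\eps^{-1}\log^C(1/\eps))$. By Lemma~\ref{lem.schedule}, the degree of $H$ is $q^{(3-2^{2-t})m}$, which is within the stated bound.

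The set $\Gamma_m$ does not depend on $n$. The permutations can be constructed in polynomial time for every large multiple $n$ of $n_t=q+1$. Hence $H$ can be constructed in deterministic polynomial time.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{lem.base}(b)}\label{app.nb}

We follow the decomposition of the non-backtracking operator used by Lubetzky and Peres \cite{LP16}.

Take a $(q+1)$-regular graph $G$ on $n/(q+1)$ vertices from Theorem~\ref{th.alon}. The roots of $z^2-\xi z+q$ have modulus $\sqrt q$ when $\xi$ is real and $|\xi|\leq2\sqrt q$. By continuity, we can choose $\eta=\eta(q,m)$ so that every nontrivial eigenvalue $\xi$ of $G$ has $|\xi|<q+1$ and gives roots of modulus at most $r=(1+1/m)\sqrt q$.

Let $V$ be the set of the $n$ directed edges of $G$, and define
\[
(Bf)(u,v)=\sum_{w\sim v,\ w\neq u}f(v,w).
\]
All row and column sums of the $0/1$ matrix $B$ equal $q$. By K\H{o}nig's theorem, $B$ is a sum of $q$ permutation matrices, which can be found in polynomial time. These are our permutations, so $T=B/q$ and $\|B\|\leq q$.

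For a function $\varphi$ on the vertices of $G$, put $\varphi^+(u,v)=\varphi(v)$ and $\varphi^-(u,v)=\varphi(u)$. If $\varphi$ is an eigenfunction with eigenvalue $\xi$, then
\[
B\varphi^+=\xi\varphi^+-\varphi^-,\qquad B\varphi^-=q\varphi^+ .
\]
As $\varphi$ ranges over an orthonormal eigenbasis, the spaces $L_\varphi=\mathrm{span}(\varphi^+,\varphi^-)$ are mutually orthogonal and invariant under $B$. For constant $\varphi$, the space $L_\varphi$ consists of the constant functions.

Every other $L_\varphi$ has dimension two, and on it $B$ has characteristic polynomial $z^2-\xi z+q$. In a suitable orthonormal basis, this restriction is triangular. Its diagonal entries have modulus at most $r$, and its off-diagonal entry has modulus at most $q$. So for $\ell\leq m$, the norm of $B^\ell$ on $L_\varphi$ is at most
\[
r^\ell+\ell q\,r^{\ell-1}\leq e\,(1+m\sqrt q)\,q^{\ell/2}\leq\kappa\,q^{\ell/2}.
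\]

Finally, suppose that $f$ is orthogonal to every $L_\varphi$. Then $f$ sums to zero over the edges that leave any vertex, and over the edges that enter any vertex. Hence $(Bf)(u,v)=-f(v,u)$, so $B$ maps this orthogonal complement isometrically to itself.

It follows that $\|B^\ell f\|_2\leq\kappa\,q^{\ell/2}\|f\|_2$ for every balanced $f$. Dividing by $q^\ell$ completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Alo21}
N.~Alon. Explicit expanders of every degree and size. \emph{Combinatorica}, 41, 2021.

\bibitem{AEL95}
N.~Alon, J.~Edmonds and M.~Luby. Linear time erasure codes with nearly optimal recovery. In \emph{FOCS}, 1995.

\bibitem{AFWZ95}
N.~Alon, U.~Feige, A.~Wigderson and D.~Zuckerman. Derandomized graph products. \emph{Computational Complexity}, 5, 1995.

\bibitem{BH04}
Y.~Bilu and S.~Hoory. On codes from hypergraphs. \emph{European Journal of Combinatorics}, 25, 2004.

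\bibitem{BL06}
Y.~Bilu and N.~Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 26, 2006.

\bibitem{BD22}
G.~Blanc and D.~Doron. New near-linear time decodable codes closer to the GV bound. In \emph{CCC}, 2022.

\bibitem{CRSW13}
L.~E.~Celis, O.~Reingold, G.~Segev and U.~Wieder. Balls and bins: smaller hash families and faster evaluation. \emph{SIAM Journal on Computing}, 42, 2013.

\bibitem{CMRT16}
E.~Cohen, D.~Mubayi, P.~Ralli and P.~Tetali. Inverse expander mixing for hypergraphs. \emph{Electronic Journal of Combinatorics}, 23, 2016.

\bibitem{CTZ20}
D.~Conlon, J.~Tidor and Y.~Zhao. Hypergraph expanders of all uniformities from Cayley graphs. \emph{Proceedings of the London Mathematical Society}, 121, 2020.

\bibitem{FGLNP12}
J.~Fox, M.~Gromov, V.~Lafforgue, A.~Naor and J.~Pach. Overlap properties of geometric expanders. \emph{Journal f\"ur die reine und angewandte Mathematik}, 671, 2012.

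\bibitem{FW95}
J.~Friedman and A.~Wigderson. On the second eigenvalue of hypergraphs. \emph{Combinatorica}, 15, 1995.

\bibitem{GMRTV12}
P.~Gopalan, R.~Meka, O.~Reingold, L.~Trevisan and S.~Vadhan. Better pseudorandom generators from milder pseudorandom restrictions. In \emph{FOCS}, 2012.

\bibitem{GY14}
P.~Gopalan and A.~Yehudayoff. Inequalities and tail bounds for elementary symmetric polynomial with applications. arXiv:1402.3543, 2014.

\bibitem{HLRZ23}
K.~D.~Harris, O.~L\'opez, A.~Read and Y.~Zhu. Spectral gap-based deterministic tensor completion. arXiv:2306.06262, 2023.

\bibitem{HZ21}
K.~D.~Harris and Y.~Zhu. Deterministic tensor completion with hypergraph expanders. \emph{SIAM Journal on Mathematics of Data Science}, 3, 2021.

\bibitem{HSS14}
E.~Heiman, G.~Schechtman and A.~Shraibman. Deterministic algorithms for matrix completion. \emph{Random Structures \& Algorithms}, 45, 2014.

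\bibitem{HPV21}
W.~M.~Hoza, E.~Pyne and S.~Vadhan. Pseudorandom generators for unbounded-width permutation branching programs. In \emph{ITCS}, 2021.

\bibitem{HMMP24}
J.-T.~Hsieh, T.~McKenzie, S.~Mohanty and P.~Paredes. Explicit two-sided unique-neighbor expanders. In \emph{STOC}, 2024.

\bibitem{INW94}
R.~Impagliazzo, N.~Nisan and A.~Wigderson. Pseudorandomness for network algorithms. In \emph{STOC}, 1994.

\bibitem{LM19}
H.-H.~Li and B.~Mohar. On the first and second eigenvalue of finite and infinite uniform hypergraphs. \emph{Proceedings of the American Mathematical Society}, 147, 2019.

\bibitem{LP16}
E.~Lubetzky and Y.~Peres. Cutoff on all Ramanujan graphs. \emph{Geometric and Functional Analysis}, 26, 2016.

\bibitem{LPe26}
K.~Lucca and L.~Pesenti. Norm bounds for sparse random tensors and spectral gap of random hypergraphs. arXiv:2607.07308, 2026.

\bibitem{MOP20}
S.~Mohanty, R.~O'Donnell and P.~Paredes. Explicit near-Ramanujan graphs of every degree. In \emph{STOC}, 2020.

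\bibitem{RVW02}
O.~Reingold, S.~Vadhan and A.~Wigderson. Entropy waves, the zig-zag graph product, and new constant-degree expanders. \emph{Annals of Mathematics}, 155, 2002.

\bibitem{Tan81}
R.~M.~Tanner. A recursive approach to low complexity codes. \emph{IEEE Transactions on Information Theory}, 27, 1981.

\end{thebibliography}

\end{document}
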